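\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\wt}{\mathrm{wt}}

\title{Deterministic approximation algorithms\\ for the girth of a directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The girth of an $n$-node, $m$-edge directed graph can be approximated within a factor of $2$ polynomially faster than $mn$, and this factor is conditionally optimal. Dalirrooyfard and Vassilevska Williams [ICALP 2020] proved this with running time $\tO(mn^{3/4})$ in unweighted graphs, and Chechik and Lifshitz [SODA 2021] reached $\tO(\min\{n^2,m\sqrt n\})$. These algorithms are randomized. The best factor known deterministically in $O(mn^{1-\eps})$ time, for all sparsities, is $O(\log\log n)$. Does a constant factor require randomness?

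We show that it does not, even for the factor $2$. We give a deterministic $2$-approximation for unweighted graphs and a deterministic $(2+\eps)$-approximation for weighted graphs. Both run in $\tO(mn^{3/4})$ time, and in $\tO(mn^{2/3})$ time when $m\ge n^{5/3}$. We also obtain deterministic $O(k\log k)$-approximations of the girth and $O(k\log k)$-roundtrip spanners in $\tO(mn^{1/k})$ time, matching the best randomized tradeoff. Finally, we give a randomized $4$-approximation in $\tO(n\sqrt m)$ time, which is faster than all previous ones when $n^{4/3}\ll m\ll n^2$. All of our algorithms are combinatorial.
\end{abstract}

\section{Introduction.}

The \emph{girth} of a directed graph is the length of its shortest cycle. With nonnegative weights it can be computed exactly in $O(mn)$ time \cite{OS17}. Fast matrix multiplication gives $\tO(n^\omega)$ time, where $\omega$ is its exponent, for the exact girth of an unweighted graph \cite{IR78} and for a $(1+\eps)$-approximation with polynomially bounded weights \cite{Zwi02}. These algorithms are deterministic, but in sparse graphs none of them beats quadratic time.

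Approximation allows much faster algorithms. Pachocki et al.\ \cite{PRSTV18} gave an $O(k\log n)$-approximation in $\tO(mn^{1/k})$ time. Chechik, Liu, Rotem and Sidford \cite{CLRS20} obtained the first constant factors: $3$ in $\tO(m\sqrt n)$ time, and $O(k\log k)$ in $\tO(mn^{1/k})$ time. Dalirrooyfard and Vassilevska Williams \cite{DV20} achieved the factor $2$ for unweighted graphs in $\tO(mn^{3/4})$ time, and $2+\eps$ for weighted graphs in $\tO(m\sqrt n/\eps)$ time. They also proved that, under the $k$-Cycle Hypothesis, no $O(m^{2-\eps})$ time algorithm achieves a constant factor below $2$. The current records are a $2$-approximation in $\tO(\min\{n^2,m\sqrt n\})$ time by Chechik and Lifshitz \cite{CL21}, and a $4$-approximation in $\tO(mn^{1/3})$ time by Harbuzova, Jin, Vassilevska Williams and Xu \cite{HJVX24}. Both hold for weighted graphs.

Every algorithm in the previous paragraph is randomized. The best deterministic tradeoff, also from \cite{CLRS20}, is an $O(k\log\log n)$-approximation in $\tO(m^{1+1/k})$ time. To our knowledge, no deterministic algorithm achieves any constant factor in $O(mn^{1-\eps})$ time for all sparsities. This is in contrast with undirected graphs, where sampling can often be replaced by hitting sets \cite{RTZ05} and fast deterministic girth approximations are known (see \cite{Kad26}).

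The directed algorithms need more from their samples than a hitting set provides. They compute all distances to or from a few \emph{pivots}. A pivot $r$ gives the lower bounds $d(u,v)\ge d(r,v)-d(r,u)$, and a search for a short cycle through $v$ may skip every $u$ that provably cannot return to $v$ in time. A counting argument shows that a \emph{random} pivot from the region explored by the search, or by its reverse, removes a constant fraction of that region in expectation, unless it reveals a short cycle. An arbitrary pivot from the region may remove almost nothing. Can useful pivots be found without sampling?

\subsection{Our results}

Our main result is a deterministic algorithm with the conditionally optimal approximation factor. Let
\[
T(n,m)=\min\bigl\{\,mn^{3/4},\ \ mn^{2/3}+m^{1/2}n^{3/2}\,\bigr\}.
\]

\begin{theorem}\label{thm:main}
There is a deterministic $\tO(T(n,m))$ time algorithm that finds a cycle of length at most twice the girth in a directed unweighted graph. For every $0<\eps\le1$, there is a deterministic $\tO(T(n,m)/\sqrt\eps)$ time $(2+\eps)$-approximation algorithm for the girth of directed graphs with nonnegative weights.
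\end{theorem}

The unweighted bound of \cite{DV20} thus holds without randomness, and we improve it polynomially once $m\ge n^{3/2+\Omega(1)}$. For $m\ge n^{5/3}$ the running time is $\tO(mn^{2/3})$.

The idea is to measure progress on \emph{pairs} of vertices. We search both into and out of a vertex $v$. If either search is short, we are done with $v$. If both are long, we make $v$ itself a pivot. For every $w$ found by the first search and $u$ found by the second, there is a short path from $w$ through $v$ to $u$. Unless $v$ lies on a short cycle, the new pivot therefore certifies that $u$ is far from reaching $w$, and earlier pivots did not certify this. There are only $n^2$ pairs, so there are few pivots. The remaining difficulty is that a search cannot afford to consult all pivots at each vertex. We resolve this by keeping track only of the pairs that form an explicit sparse expander.

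Counting pairs also derandomizes the general tradeoff.

\begin{theorem}\label{thm:tradeoff}
For every integer $k\ge2$, there is a deterministic $\tO(mn^{1/k})$ time algorithm that approximates the girth of a directed graph with nonnegative weights within a factor of $(2+o(1))k\ln k$. Here $o(1)$ tends to $0$ as $k$ grows and does not depend on the graph.
\end{theorem}

The randomized tradeoff of \cite{DV20} has the same leading term $2k\ln k$, although it is better for small $k$.

\medskip\noindent{\bf Roundtrip Spanners.}
A subgraph is an $\alpha$-roundtrip spanner if it preserves every \emph{roundtrip distance} $d(u,v)+d(v,u)$ within a factor of $\alpha$. Stretch $2k-1$ is achievable with $\tO(n^{1+1/k})$ edges \cite{CDG20,CL26}, but for general $k$ the known constructions take at least quadratic time. In $\tO(mn^{1/k})$ time, the best stretch known for this size was $O(k\log k)$ with randomness and $O(k\log\log n)$ without \cite{CLRS20}. We close this gap.

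\begin{theorem}\label{thm:spanner}
For every integer $k\ge2$ and every directed graph with weights in $\{1,\dots,M\}$, $M\ge 2$, an $O(k\log k)$-roundtrip spanner with $\tO(n^{1+1/k}\log M)$ edges can be computed deterministically in $\tO(mn^{1/k}\log M)$ time.
\end{theorem}

\noindent{\bf Denser graphs.}
Our last result improves a randomized bound. The best running time known for a $4$-approximation is $\tO(\min\{n^2,mn^{1/3}\})$ \cite{CL21,HJVX24}, which is quadratic as soon as $m\ge n^{5/3}$.

\begin{theorem}\label{thm:four}
There is a randomized $4$-approximation algorithm for the girth of directed graphs with weights in $\{1,\dots,M\}$, $M\ge2$, that is always correct and runs in $\tO(n\sqrt m\log M)$ time whp.
\end{theorem}

This is a polynomial improvement for $n^{4/3+\Omega(1)}\le m\le n^{2-\Omega(1)}$. It gives one fixed approximation factor in truly subquadratic time whenever $m$ is truly subquadratic.

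\medskip\noindent{\bf What remains open.}
Theorem~\ref{thm:main} is slower than the randomized algorithm of \cite{CL21}, and it loses $\eps$ in weighted graphs. We were not able to obtain a deterministic $2$-approximation in $\tO(m\sqrt n)$ time. We also leave open whether the factor $\log k$ can be removed from the tradeoff, with or without randomness.

\section{Preliminary Lemmas}

Weights are nonnegative, $\wt(x,y)$ is the weight of the edge $(x,y)$, and arithmetic on weights takes unit time. The notation $\tO$ hides factors polylogarithmic in $n$, and whp means with probability $1-1/\mathrm{poly}(n)$. We handle loops separately and keep only the lightest of any parallel edges. After repeatedly deleting vertices of out-degree $0$, we may assume that $m\ge n$ and that the graph has a cycle. We often use the fact that a closed walk through $r$ and another vertex contains a cycle through $r$ that is no longer than the walk.

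For a vertex $r$ and a number $R>0$, the \emph{potential} of $r$ is $f_r(x)=\min\{d(r,x),R\}$. By the triangle inequality,
\begin{equation}\label{eq:pot}
f_r(y)-f_r(x)\le d(x,y)\qquad\text{for all }x,y.
\end{equation}
Pruning searches with such bounds is a standard technique for shortest paths \cite{GH05}, and it underlies the girth algorithms of \cite{CLRS20,DV20,CL21,HJVX24}.

The first lemma bounds the degrees.

\begin{lemma}[\cite{CLRS20}]\label{lem:reg}
Given $G$, one can construct in $O(m)$ time a graph $G'$ with $O(n)$ vertices, $O(m)$ edges, nonnegative weights and maximum degree $D=O(m/n)$, which contains the vertices of $G$ and has the same roundtrip distances between them. In $O(m)$ time, a cycle of $G'$ can be converted into a cycle of $G$ of the same length. In $O(m)$ time, a subgraph of $G'$ can be converted into a subgraph of $G$ with no more edges and the same roundtrip distances.
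\end{lemma}

An \emph{$\alpha$-test at $g$} is a procedure that either returns a cycle of length at most $\alpha g$ or correctly reports that the girth exceeds $g$. The next two lemmas are standard (see \cite{DV20} and \cite{Sey95}, respectively), and we prove them in the appendix.

\begin{lemma}\label{lem:search}
For $0<\eta\le1$, an $\alpha(1+\eta)$-approximation of the girth can be computed with $O(\log(2+\eta^{-1}\log n))$ $\alpha$-tests and $\tO(m)$ additional time. If the weights are in $\{1,\dots,M\}$, an $\alpha$-approximation can be computed with $O(\log(nM))$ $\alpha$-tests at integers.
\end{lemma}

\begin{lemma}\label{lem:fvs}
Given an unweighted directed graph and an integer $g\ge1$, one can deterministically find in $\tO(m)$ time either a cycle of length at most $2g$ or a set of $O(n\log^2 n/g)$ vertices that meets every cycle.
\end{lemma}

We also need a sparse graph in which any two large sets are adjacent, and in which such an adjacency is easy to find. We build it from a disperser in the manner of Wigderson and Zuckerman \cite{WZ99}, using the following construction.

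\begin{theorem}[Ta-Shma, Umans and Zuckerman \cite{TUZ07}]\label{thm:disp}
For all powers of two $Q\le N$, there is a bipartite graph with left side $[N]$, right side $[B]$ and left degree $\Delta=\mathrm{polylog}(N)$, where $B\ge Q/\mathrm{polylog}(N)$, in which every set of $Q$ left vertices has at least $3B/4$ neighbors. The neighbors of a left vertex can be computed deterministically in $\mathrm{polylog}(N)$ time.
\end{theorem}

\begin{lemma}\label{lem:partner}
Let $|V|=n$ and let $Q\le n$ be a power of two. There is an undirected graph $\Gamma$ on $V$, possibly with loops, with the following properties.
\begin{enumerate}
\item The maximum degree of $\Gamma$ is $\tO(n/Q)$.
\item For every $W\subseteq V$ with $|W|=Q$, fewer than $Q$ vertices have no $\Gamma$-neighbor in $W$.
\item After $\tO(n)$ preprocessing, and $\tO(Q)$ further time for a given such $W$, one can find in $\tO(1)$ time a $\Gamma$-neighbor in $W$ of any given vertex, or report that there is none.
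\end{enumerate}
\end{lemma}

\begin{proof}
Identify $V$ with $n$ left vertices of the graph of Theorem~\ref{thm:disp}, where $N<2n$, and discard the other left vertices. Call a right vertex \emph{light} if its degree is at most $8n\Delta/B$. At most $B/8$ right vertices are not light, and we can find them in $\tO(n)$ time. Join two vertices of $V$ in $\Gamma$ if they have a common light neighbor. Each degree in $\Gamma$ is at most $8n\Delta^2/B=\tO(n/Q)$.

Any $Q$ vertices have at least $5B/8$ light neighbors. Hence any two sets of size $Q$ have a common light neighbor, which proves the second property. For the third, store one adjacent member of $W$ at each light neighbor of $W$. A query inspects the $\Delta$ neighbors of the given vertex.
\end{proof}

\section{Deterministic $2$-Approximation for the Girth}

We derive Theorem~\ref{thm:main} from the following lemma. By Lemma~\ref{lem:reg}, we assume in its proof that all degrees are at most $D=O(m/n)$.

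\begin{lemma}\label{lem:main}
Let $S\subseteq V$ be nonempty, let $g,\delta>0$, and let $K=\lfloor 2g/\delta\rfloor+1$. In deterministic time
\[
\tO\Bigl(m+T(n,m)\sqrt{K|S|/n}\Bigr)
\]
one can either find a cycle of length less than $2g+\delta$, or correctly report that no cycle of length at most $g$ meets $S$.
\end{lemma}

The algorithm has two integer parameters $Q\le P$, which we set at the end. Here $Q\le n$ is a power of two. Let $\Gamma$ be the graph of Lemma~\ref{lem:partner}, and truncate all potentials at $R=2g+\delta$.

\subsection{Pruned searches.}

An \emph{out-search} from $v$ is Dijkstra's algorithm with the following changes. Labels larger than $g$ are discarded. The search first scans the edges out of $v$. Each vertex $u\ne v$ leaves the heap at most once, with a label $a(u)$ that is the length of some path from $v$ to $u$. It is then \emph{accepted} or \emph{rejected}, and its edges are scanned only if it is accepted. If a scanned edge closes a cycle through $v$ of length at most $g$, the whole algorithm returns this cycle. The search \emph{finishes} when its heap is empty.

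An \emph{in-search} is the same procedure in the reversed graph. We write $b(w)$ for its labels, so $b(w)$ is the length of some path from $w$ to $v$.

\begin{claim}\label{cl:safe}
Suppose that an out-search rejects $u$ only when $a(u)+d(u,v)>g$. If it finishes without returning a cycle, then $v$ lies on no cycle of length at most $g$. The same holds for an in-search that rejects $w$ only when $b(w)+d(v,w)>g$.
\end{claim}

\begin{proof}
By symmetry it suffices to consider the out-search. Suppose that $v=x_0,x_1,\dots,x_\ell=v$ is a cycle of length at most $g$, and let $p_i$ be the length of its first $i$ edges. We show by induction that each $x_i$ with $i<\ell$ is scanned with label at most $p_i$. This is clear for $x_0$, whose label is $0$.

Let $i+1<\ell$. When $x_i$ is scanned, either $x_{i+1}$ has already left the heap with a label at most $a(x_i)$, or its label becomes at most $p_{i+1}$. In both cases it leaves the heap with $a(x_{i+1})\le p_{i+1}$. Since $d(x_{i+1},v)\le g-p_{i+1}$, it is accepted. This completes the induction. The scan of $x_{\ell-1}$ then returns a cycle, a contradiction.
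\end{proof}

\subsection{The algorithm.}

We process the vertices of $S$ one at a time, and some of them become pivots. We maintain the following data, all initially empty.
\begin{itemize}
\item For each pivot $r$, its potential $f_r$.
\item For each vertex $w$, a list $L(w)$ of pivots.
\item For some ordered pairs $(w,u)$ that are adjacent in $\Gamma$, a \emph{record} $(r,s)$. Here $r$ is a pivot in $L(w)$, and $s$ is the length of a walk from $w$ through $r$ to $u$.
\end{itemize}
Records and search labels are kept in balanced search trees.

The pseudocode is in Algorithm~\ref{alg:main}. The in-search is small, and it consults the entire list of each vertex that it meets. The out-search is larger, and it consults at most one pivot per vertex, which it finds through a record.

\begin{algorithm}[ht]
\caption{Deterministic search for a short cycle through $S$.}\label{alg:main}
\ForEach{$v\in S$}{
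Run an in-search from $v$ until it finishes or has accepted $Q$ vertices. It rejects $w$ if and only if $b(w)+f_r(w)-f_r(v)>g$ for some $r\in L(w)$.\label{ln:in}\;
If it finished, go to the next $v$. Otherwise let $W$ be the set of accepted vertices.\;
Run an out-search from $v$. When $u$ leaves the heap, look for a $\Gamma$-neighbor $w\in W$ of $u$, called its \emph{partner}. Reject $u$ if and only if it has a partner $w$, the pair $(w,u)$ has a record $(r,s)$, and $a(u)+f_r(v)-f_r(u)>g$. Stop when the search finishes or has accepted $P$ vertices that have partners.\label{ln:out}\;
If it finished, go to the next $v$. Otherwise, for $w\in W$, let $X_w$ be the set of accepted vertices with partner $w$.\;
Run Dijkstra's algorithm from $v$ in the whole graph. If $v$ lies on a cycle of length less than $R$, return it. Otherwise make $v$ a pivot and store $f_v$.\label{ln:pivot}\;
\ForEach{$w\in W$ with $|X_w|\ge P/(2Q)$}{
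Append $v$ to $L(w)$.\;
For each $u\in X_w$, set the record of $(w,u)$ to $(v,\,b(w)+a(u))$.\label{ln:write}\;
}
}
Report that no cycle of length at most $g$ meets $S$.\;
\end{algorithm}

The algorithm is correct. By \eqref{eq:pot}, both rejection rules satisfy the hypothesis of Claim~\ref{cl:safe}. Hence a vertex $v$ for which one of the searches finishes lies on no cycle of length at most $g$. For every other $v\in S$, line~\ref{ln:pivot} checks this directly.

\subsection{Counting the pivots.}

The running time rests on the next claim. Note that a vertex $u$ in the out-search is tested against only one pivot. The claim holds because its partner has already been tested against the same pivot.

\begin{claim}\label{cl:record}
Each ordered pair $(w,u)$ has its record written at most $K$ times.
\end{claim}

\begin{proof}
Suppose that the pivot $v$ overwrites a record $(r,s)$ of $(w,u)$. We show that the new value $s'=b(w)+a(u)$ is at most $s-\delta$.

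Write $s=b_r+a_r$, where $b_r$ and $a_r$ are the labels of $w$ and $u$ in the searches from $r$. We have $w\ne r$, there is a path of length $b_r$ from $w$ to $r$, and $r$ lies on no cycle of length less than $R$. Therefore $d(r,w)\ge R-b_r$, and so $f_r(w)\ge R-b_r$. Also $f_r(u)\le a_r$. Together these give
\begin{equation}\label{eq:old}
f_r(w)-f_r(u)\ge R-s .
\end{equation}

Now consider the searches from $v$. The in-search accepted $w$, and $r\in L(w)$. The out-search accepted $u$ with partner $w$, when the record of $(w,u)$ was $(r,s)$. Hence
\[
b(w)+f_r(w)-f_r(v)\le g
\qquad\text{and}\qquad
a(u)+f_r(v)-f_r(u)\le g .
\]
Adding these inequalities and using \eqref{eq:old}, we get $s'+R-s\le 2g$, that is, $s'\le s-\delta$. All recorded values lie in $[0,2g]$, so the claim follows.
\end{proof}

\begin{claim}\label{cl:count}
The number of pivots is $\tO(Kn^2/(QP))$, and every list $L(w)$ has length $\tO(Kn/P)$.
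\end{claim}

\begin{proof}
For each pivot, the $Q$ sets $X_w$ have total size $P$. Those of size less than $P/(2Q)$ contribute at most $P/2$, so the pivot writes at least $P/2$ records. By Lemma~\ref{lem:partner} there are $\tO(n^2/Q)$ adjacent ordered pairs in $\Gamma$, and Claim~\ref{cl:record} gives the first bound.

Each pivot in $L(w)$ wrote at least $P/(2Q)$ records of pairs $(w,\cdot)$. There are $\tO(n/Q)$ such pairs, each written at most $K$ times. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
It remains to bound the time. An in-search scans $O(QD)$ edges and extracts $O(\min\{QD,n\})$ vertices. By Claim~\ref{cl:count}, reading the list of one vertex costs $\tO(Kn/P)$.

By Lemma~\ref{lem:partner}, an out-search accepts fewer than $Q$ vertices without a partner, so it accepts fewer than $P+Q\le 2P$ vertices in all. It thus takes $\tO(PD)$ time, including the work of finding partners and reading and writing records. Each execution of line~\ref{ln:pivot} takes $\tO(m)$ time. The total is
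\[
\tO\Bigl(m+|S|\,PD+|S|\min\{QD,n\}\frac{Kn}{P}+\frac{Kmn^2}{QP}\Bigr).
\]
Let $\sigma=|S|/n\le1$, and set $P=\lceil P_0\sqrt{K/\sigma}\,\rceil$ for a parameter $P_0\ge Q$. The bound becomes
\[
\tO\Bigl(m+\sqrt{K\sigma}\,\Bigl(mP_0+\frac{n^2\min\{QD,n\}}{P_0}+\frac{mn^2}{QP_0}\Bigr)\Bigr).
\]
With $Q=\Theta(\sqrt n)$ and $P_0=n^{3/4}$, each of the three inner terms is $O(mn^{3/4})$. With $P_0=\max\{n^{2/3},n^{3/2}/\sqrt m\}\le n$ and $Q=\Theta(P_0)$, each is $O(mn^{2/3}+m^{1/2}n^{3/2})$. We use the better of the two choices.
\end{proof}

\paragraph{Putting it all together.}
We now prove Theorem~\ref{thm:main}. Consider first a weighted graph. If $\eps<1/n$, computing the girth exactly is within the time bound, so assume that $\eps\ge1/n$. Lemma~\ref{lem:main} with $S=V$ and $\delta=\eps g/4$ is a $(2+\eps/4)$-test at $g$. It has $K=O(1/\eps)$, so it takes $\tO(T(n,m)/\sqrt\eps)$ time. Lemma~\ref{lem:search} with $\eta=\eps/4$ gives the approximation factor $(2+\eps/4)(1+\eps/4)\le2+\eps$.

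For an unweighted graph and an integer $g$, we first apply Lemma~\ref{lem:fvs} to the original graph. Unless it returns a cycle of length at most $2g$, it gives a set $S$ of size $O(n\log^2n/g)$ that meets every cycle. We apply Lemma~\ref{lem:main} to this $S$ with $\delta=1$. Cycle lengths are integers, so this is a $2$-test at $g$. Since $K=2g+1$, we have $K|S|=\tO(n)$, and the test takes $\tO(T(n,m))$ time. Lemma~\ref{lem:search} completes the proof.\hfill$\Box$

\section{Larger Factors: Girth and Roundtrip Spanner.}

Here we prove Theorems~\ref{thm:tradeoff} and~\ref{thm:spanner}. We use the recursive ball growing of \cite{CLRS20,DV20}, whose stopping rule goes back to Seymour \cite{Sey95}. Those algorithms sample pivots in advance to keep the balls small. We instead create a pivot whenever both balls around a vertex are too large, and we again bound the number of pivots by counting pairs.

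We may assume that $k=O(\log n)$, since a larger $k$ changes $n^{1/k}$ by only a constant factor. We also assume that all degrees are at most $D=O(m/n)$. Set
\[
\gamma=\frac{1}{k(\lceil\ln k\rceil+2)},\qquad
\beta=\lceil\ln k\rceil\,\gamma,\qquad
t=\Bigl\lceil\frac{\ln(1/\gamma)}{\ln(1+\beta)}\Bigr\rceil .
\]
Then $\gamma\le\beta$, $\beta+2\gamma=1/k$ and $t=(1+o(1))k\ln k$. Both $t$ and $1/\gamma$ are $\tO(1)$.

\begin{lemma}\label{lem:cover}
Given $g>0$, one can deterministically compute in $\tO(mn^{1/k})$ time a family of pairs $(r,H)$, where $H$ is an induced subgraph containing $r$, together with shortest path trees into and out of $r$ in $H$. The trees have $\tO(n^{1+1/k})$ edges in total. For every closed walk $C$ of length at most $g$ with at least two distinct vertices, some pair satisfies
\[
d_H(r,x)+d_H(x,r)\le(2t+2)g\qquad\text{for all }x\in C.
\]
\end{lemma}

\begin{proof}
We describe a recursive procedure on an induced subgraph $H$ with $N$ vertices. If $N=1$, it does nothing. Otherwise let $P=N^{1-\gamma}<N$ and $R=(2t+1)g$.

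Each call has its own set of pivots, initially empty, with potentials $f_r=\min\{d_H(r,\cdot),R\}$. Define
\[
\lambda(x,y)=\max\bigl\{0,\ \max_{r}\,(f_r(y)-f_r(x))\bigr\},
\]
where $r$ ranges over the current pivots. The function $\lambda$ takes values in $[0,R]$, satisfies the triangle inequality, and does not decrease when a pivot is added. By \eqref{eq:pot}, $\lambda(x,y)\le d_H(x,y)$.

The call also maintains a set $U$ of remaining vertices, initially $V(H)$. Write $d_U$ for distances in $H[U]$. While $U$ is nonempty, we pick any $v\in U$ and consider, for $0\le j\le t$, the balls
\[
O_j=\{u\in U: d_U(v,u)+\lambda(u,v)\le jg\},\qquad
I_j=\{w\in U: d_U(w,v)+\lambda(v,w)\le jg\}.
\]
The quantity defining $O_j$ is the distance from $v$ under the weights $\wt(x,y)+\lambda(y,v)-\lambda(x,v)$. These weights are nonnegative, so Dijkstra's algorithm lists the balls $O_0\subseteq O_1\subseteq\cdots$ in order. The same holds for the balls $I_j$ in the reversed graph.

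Call $j<t$ \emph{good} for the out-balls if
\[
|O_{j+1}|\le P\qquad\text{and}\qquad |O_{j+1}|^{1+\beta}\le|O_j|\,N^{\beta},
\]
and likewise for the in-balls. If $|O_t|\le P$, then a good index exists. Indeed, otherwise $y_j=\ln(N/|O_j|)$ satisfies $y_j>(1+\beta)y_{j+1}$ for all $j<t$, and then $\ln N\ge y_0>(1+\beta)^t\gamma\ln N\ge\ln N$.

We run the two searches alternately, one extraction at a time. A search gives up once it has extracted more than $P$ vertices. There are two possible outcomes.
\begin{itemize}
\item {\bf Cut.} One search finds a good index $j$, say for the out-balls. We stop both searches, recurse on $H[O_{j+1}]$, and remove $O_j$ from $U$.
\item {\bf Pivot.} Both searches give up, so $|O_t|>P$ and $|I_t|>P$. We compute shortest path trees into and out of $v$ in $H$, output $(v,H)$, and make $v$ a pivot. We remove from $U$ every $x$ with $d_H(v,x)+d_H(x,v)\le R$.
\end{itemize}
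In both cases $v$ leaves $U$.

\smallskip\noindent\emph{Correctness.}
Let $C$ be a closed walk in $H$ as in the lemma, and consider the first iteration that removes a vertex $x$ of $C$. At that time all of $C$ is in $U$. Each $y\in C$ satisfies $d_U(x,y)+d_U(y,x)\le g$. If the iteration creates a pivot $v$, then the roundtrip distance between $v$ and $y$ in $H$ is at most $R+g$, as required. If it makes a cut with $x\in O_j$, then
\[
d_U(v,y)+\lambda(y,v)\le d_U(v,x)+d_U(x,y)+d_U(y,x)+\lambda(x,v)\le(j+1)g .
\]
So $C$ lies in $H[O_{j+1}]$, and we conclude by induction on $N$. In-balls are symmetric.

\smallskip\noindent\emph{The number of pivots.}
Consider a new pivot $v$. If it removes at least half of $I_t$, it removes more than $P/2$ vertices. This happens at most $2N/P$ times.

Otherwise, take any $u\in O_t$ and any $w\in I_t$ that is not removed. Let $s=d_U(w,v)+d_U(v,u)$, measured before the removal. Before $v$ is added as a pivot,
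\[
\lambda(u,w)\le\lambda(u,v)+\lambda(v,w)\le2tg-s .
\]
Since $w$ is not removed, $d_H(v,w)>R-d_H(w,v)$, and hence $f_v(w)\ge R-d_U(w,v)$. So after $v$ is added,
\[
\lambda(u,w)\ge f_v(w)-f_v(u)\ge R-s .
\]
Thus $\lambda$ grows by at least $g$ on more than $P^2/2$ ordered pairs. Each pair can grow in this way at most $2t+1$ times. The call therefore has $h=O(tN^2/P^2)=\tO(N^{2\gamma})$ pivots.

\smallskip\noindent\emph{Time and size.}
Evaluating $\lambda$ takes $O(h+1)$ time, so one extraction costs $\tO(DN^{2\gamma})$. The iterations that create pivots cost
$\tO(h(PDN^{2\gamma}+ND))=\tO(DN^{1+3\gamma})$ in total, and their trees have $\tO(N^{1+2\gamma})$ edges.

Let $N_1,N_2,\dots$ be the sizes of the recursive calls. The cut that creates the $i$th call makes $O(N_i)$ extractions. The balls removed by the cuts are disjoint, so the definition of a good index gives
\[
\sum_i N_i\le\sum_i N_i^{1+\beta}\le N^{1+\beta}.
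\]
The cuts thus cost $\tO(DN^{1+\beta+2\gamma})$. Altogether, the call takes $\tO(DN^{1+1/k})$ time outside its recursive calls. Moreover,
\[
\sum_iN_i^{1+1/k}\le N^{2\gamma}\sum_iN_i^{1+\beta}\le N^{1+1/k}.
\]
Hence each level of the recursion takes $\tO(Dn^{1+1/k})=\tO(mn^{1/k})$ time and outputs $\tO(n^{1+1/k})$ edges. Since $N_i\le N^{1-\gamma}$, there are $O(\gamma^{-1}\log\log n)=\tO(1)$ levels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Apply Lemma~\ref{lem:cover}, and look for a pair $(r,H)$ and a vertex $x\ne r$ with $d_H(r,x)+d_H(x,r)\le(2t+2)g$. If there is one, it gives a cycle of at most that length. If there is none, the girth exceeds $g$. This is a $(2t+2)$-test. Lemma~\ref{lem:search} with $\eta=1/k$ gives the factor $(2t+2)(1+1/k)=(2+o(1))k\ln k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Take the union of the trees from Lemma~\ref{lem:cover} over all powers of two $g\in[1,4nM]$. Let $u\ne v$ be vertices of the input graph at finite roundtrip distance $\rho$, and choose $g\in[\rho,2\rho)$. For some pivot $r$, the trees contain roundtrips of length at most $(2t+2)g$ between $r$ and each of $u$ and $v$. So they contain a roundtrip between $u$ and $v$ of length less than $(8t+8)\rho$. Lemma~\ref{lem:reg} converts the union into a subgraph of the input graph.
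\end{proof}

\section{$4$-Approximation for the Girth in $\tO(n\sqrt m)$ Time}

To prove Theorem~\ref{thm:four} we combine two techniques of Chechik and Lifshitz \cite{CL21}: shrinking search regions, and deleting edges. Their edge deletion runs Dijkstra's algorithm on the whole remaining graph. We show that these searches can be confined to regions of $O(\sqrt m)$ vertices. Both steps use the following form of their symmetry argument.

\begin{lemma}\label{lem:half}
Let $|Z|\ge8$, let some elements of $Z$ be called \emph{terminal}, and let $Z_z\subseteq Z$ for each $z\in Z$. Suppose that any distinct $y,z$ with $y\in Z_z$ and $z\in Z_y$ are both terminal. Then with probability at least $1/4$, a uniformly random $z\in Z$ is terminal or has $|Z_z|\le\frac34|Z|$.
\end{lemma}

\begin{proof}
There are at most $|Z|+\binom{|Z|}{2}$ pairs $(z,y)$ with $z$ not terminal and $y\in Z_z$. Consider the random variable that is $0$ for terminal $z$ and $|Z_z|$ otherwise. Its expectation is at most $(|Z|+1)/2\le\frac9{16}|Z|$. Apply Markov's inequality.
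\end{proof}

By Lemma~\ref{lem:search}, it suffices to give a $4$-test at $g$ that runs in $\tO(n\sqrt m)$ time whp. We do not use Lemma~\ref{lem:reg} here. Let $P=8\lceil\sqrt m\rceil$, truncate potentials at $5g$, and let $c$ be a large constant.

\subsection{Small regions.}

Each vertex $r$ keeps a list $\Lambda(r)$ of pivots, initially empty. Define
\[
\lambda_r(y)=\max\bigl\{0,\max_{q\in\Lambda(r)}(f_q(y)-f_q(r))\bigr\},\qquad
I(r)=\{y: d(y,r)+\lambda_r(y)\le2g\}.
\]
Then $\lambda_r(r)=0$, and $\lambda_r(y)\le\lambda_r(x)+d(x,y)$ by \eqref{eq:pot}.

We repeat the following $c\log n$ times. Sample each vertex with probability $\min\{1,c\log n/P\}$, and run Dijkstra's algorithm from each sample. If a sample lies on a cycle of length at most $4g$, return that cycle. Otherwise, for each $r$, add to $\Lambda(r)$ a uniformly random sample that lies in $I(r)$, if there is one. The computed distances suffice to test which samples lie in $I(r)$. The total time is $\tO(mn/P)=\tO(n\sqrt m)$ whp.

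Let $q,y\in I(r)$. If $y$ stays in $I(r)$ when $q$ is added, then $f_q(y)\le2g-d(y,r)+d(q,r)\le4g$, and so $f_q(y)=d(q,y)$. If also $q$ stays when $y$ is added, then adding the two inequalities gives $d(q,y)+d(y,q)\le4g$. So Lemma~\ref{lem:half} applies to $Z=I(r)$, where the terminal vertices are those on cycles of length at most $4g$. While $|I(r)|>P$, each repetition has a sample in $I(r)$ whp, and the added pivot is uniform in $I(r)$. By a Chernoff bound and a union bound, whp we either return a cycle or end with $|I(r)|\le P$ for all $r$.

We do the same in the reversed graph.

\subsection{Deleting edges.}

We maintain a subgraph $G'$ that contains every cycle of length at most $g$. To begin, we delete each edge $(x,r)$ with $\wt(x,r)+\lambda_r(x)>g$. Such an edge lies on no cycle of length at most $g$, because $\lambda_r(x)\le d(r,x)$. We make the symmetric deletions using the lists for the reversed graph.

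Suppose that all in- and out-degrees in $G'$ are at most $\Delta$, where initially $\Delta=n$. A \emph{local search} from $r$ lists all $y$ with $d_{G'}(y,r)+\lambda_r(y)\le2g$, together with their distances to $r$. It is Dijkstra's algorithm into $r$ under the nonnegative weights $\wt(x,y)+\lambda_r(x)-\lambda_r(y)$. It extracts only vertices of $I(r)$, so it takes $\tO(P\Delta)$ time. It reaches every vertex on a cycle through $r$ of length at most $2g$ in $G'$. If there is such a cycle, we return it.

While $\Delta>c\log n$, we halve the bound on the out-degrees by repeating the following $c\log n$ times. Sample each vertex with probability $c\log n/\Delta$, and run a local search from each sample. Each vertex $x$ with a sampled out-neighbor chooses one, $r$, uniformly at random. It keeps the edge $(x,y)$ if and only if
\begin{equation}\label{eq:keep}
d_{G'}(y,r)\le g-\wt(x,y)+\wt(x,r).
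\end{equation}
All deletions of one repetition are made simultaneously.

An edge $(x,y)$ on a cycle of length at most $g$ satisfies \eqref{eq:keep}, since one can follow the cycle from $y$ to $x$ and then go to $r$. The local search from $r$ suffices to decide \eqref{eq:keep}. Indeed, the edge $(x,r)$ survived the initial deletions, so
\[
\lambda_r(y)\le\lambda_r(x)+\wt(x,y)\le g-\wt(x,r)+\wt(x,y).
\]
Hence every $y$ that satisfies \eqref{eq:keep} has $d_{G'}(y,r)+\lambda_r(y)\le2g$ and is listed.

If \eqref{eq:keep} also holds with $y$ and $r$ exchanged, then $d_{G'}(y,r)+d_{G'}(r,y)\le2g$. So Lemma~\ref{lem:half} applies to the out-neighbors of $x$, where the terminal vertices are those on cycles of length at most $2g$ in $G'$. As before, whp we either return a cycle or reduce all out-degrees to at most $\Delta/2$. We treat the in-degrees symmetrically, and then halve $\Delta$.

Each repetition takes $\tO((n/\Delta)P\Delta+m)=\tO(n\sqrt m)$ time whp, and there are $O(\log^2n)$ repetitions. Once $\Delta\le c\log n$, we run a local search from every vertex, in $\tO(nP)$ total time. If none of them finds a cycle, the girth exceeds $g$. The random choices affect only the running time. This proves Theorem~\ref{thm:four}.\hfill$\Box$

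\section{Appendix}
\subsection{Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Let $g^*$ be the girth, and let $\mu$ be the least weight such that the edges of weight at most $\mu$ contain a cycle. We find $\mu$ in $\tO(m)$ time by binary search over the sorted weights. If $\mu=0$, we have found a cycle of length $0$. Otherwise $\mu\le g^*\le n\mu$.

Let $g_i=\mu(1+\eta)^i$, and let $J=\lceil\log_{1+\eta}n\rceil$. We know that $g^*>g_{-1}$, and the test at $g_J$ must return a cycle. We run a binary search that maintains indices $i<j$ such that $g^*>g_i$ and the test at $g_j$ returned a cycle. This does not require the outcomes of the tests to be monotone. When $j=i+1$, that cycle has length at most $\alpha g_j\le\alpha(1+\eta)g^*$.

For integer weights we run the same search over the integers $0,\dots,nM$. At the end $g^*\ge i+1=j$, so the cycle has length at most $\alpha g^*$.
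\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fvs}]
If $g<\log_2n$, we return $V$. Otherwise let $\eta=n^{1/g}-1=O(\log n/g)$. We build the set $S$ by a recursive procedure on an induced subgraph with $N$ vertices, which does nothing if $N=1$.

Let $U$ be the set of vertices that remain in the current call. While $U$ is nonempty, pick $v\in U$ and let $A_j$ be the ball of radius $j$ out of $v$ in $G[U]$. Grow it by BFS until the first $j$ with $|A_{j+1}|\le(1+\eta)|A_j|$. We have $j<g$, since otherwise $|A_g|>(1+\eta)^g=n$. The search \emph{succeeds} if $|A_j|\le(N+1)/2$. Run this search and the corresponding search into $v$ alternately, one step at a time, until one succeeds or both have failed.

If both fail, the two balls share a vertex other than $v$, and we return a cycle of length at most $2g$. Otherwise, for the successful search, add $A_{j+1}\setminus A_j$ to $S$, recurse on $G[A_j]$, and remove $A_{j+1}$ from $U$. A cycle of $G[U]$ that meets $A_{j+1}$ either meets $A_{j+1}\setminus A_j$ or lies inside $A_j$. By induction, $S$ meets every cycle.

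The recursion has depth $O(\log n)$, and the calls on one level have disjoint vertex sets. Each level adds at most $\eta n$ vertices to $S$. The time of an iteration is proportional to the size and total degree of the removed ball, so each level takes $O(m)$ time.
\end{proof}

\end{document}
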